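\documentclass[a4paper, 11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm, mathtools}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem*{NaC}{Notation and Convention}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\ii}{\sqrt{-1}}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Stab}{Stab}

\title[Injectivity of the mass map on K3 surfaces]
{A short proof of the injectivity of the mass map on K3 surfaces}
\author{Claude}
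\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kikuta--Koseki--Ouchi that the projectivized masses of spherical objects separate the $\bC$-orbits in the distinguished component of the stability manifold of a K3 surface.
The original proof rests on a rigidity theorem of Huybrechts.
We replace that theorem by a computation of one Euler characteristic, using the fact that spherical classes accumulate at every isotropic direction of the Mukai lattice.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation and Results}
Bapat--Deopurkar--Licata \cite{bdl} suggested compactifying a stability manifold in the way Thurston compactified Teichm\"uller space, with masses of objects in place of lengths of curves. The first thing to check is that the masses remember the stability condition. For K3 surfaces, this is the main theorem of Kikuta--Koseki--Ouchi \cite[Theorem 1.2]{kko}, and the purpose of this note is to give it a simpler proof.

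\begin{thm}[Theorem \ref{thm:inj}]\label{thm:inj-intro}
For any K3 surface $X$, the mass map
\[
\bP m \colon \Stab^*(X)/\bC \to \bP^{\mcS}_{\geq 0}, \quad
[\sigma] \mapsto [(m_\sigma(E))_{E \in \mcS}]
\]
is injective. Here $\Stab^*(X)$ is the distinguished component of the stability manifold, and $\mcS$ consists of the spherical objects of $D^b(X)$ up to isomorphism.
\end{thm}

The proof in \cite{kko} is a reduction to the following theorem of Huybrechts \cite[Theorem 3.1]{huy}: two points of $\Stab^*(X)$ coincide if they have the same central charge and the same semistable spherical objects in each phase. Much of the work lies in that theorem. Its proof moves one stability condition into the closure of the geometric chamber by an autoequivalence, and studies the stable factors of skyscraper sheaves case by case, using Mukai's lemma and vanishing theorems for sheaves. The boundary of the chamber needs a further deformation argument.

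We use neither Huybrechts' theorem nor any of these steps. Instead, we prove the following directly:

\begin{thm}[Theorem \ref{thm:rigid}]\label{thm:rigid-intro}
Let $\sigma_1, \sigma_2 \in \Stab^*(X)$ have the same central charge. Suppose that every spherical class is the Mukai vector of an object which is semistable, of the same phase, for $\sigma_1$ and $\sigma_2$. Then $\sigma_1=\sigma_2$.
\end{thm}

The idea is to measure the largest phase of an \emph{arbitrary} object $E$ by mapping a common semistable object $A$ to it. Let $F$ be the first Harder--Narasimhan factor of $E$. An elementary lemma on the Mukai lattice provides $A$ with $\chi(A,F)>0$, whose phase lies below that of $F$ by less than one. This forces $\Hom(A,E) \neq 0$. Hence the largest phases of $E$ for $\sigma_1$ and $\sigma_2$ differ by less than one, and the equality of the central charges does the rest. The same lattice lemma shortens the reduction of Theorem \ref{thm:inj-intro} to Theorem \ref{thm:rigid-intro}. It replaces the special basis, the computation in coordinates and the case analysis of \cite[Lemma 3.8, Propositions 3.10 and 3.12]{kko}.

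Apart from Serre duality and the Riemann--Roch formula, we quote two standard results on K3 surfaces: the positivity of central charges (Theorem \ref{thm:period}) and the existence of semistable spherical objects (Theorem \ref{thm:exist}). Each concerns a single stability condition, and both are also used in \cite{kko}.

\subsection{Relation with other works}
Three ideas in the reduction are taken from \cite{kko} and are reproved here. These are the recovery of the central charge from its absolute values on spherical classes and its orientation, the splitting argument of \cite[Lemma 3.3]{kko}, and the comparison of two phases by Serre duality in \cite[Lemma 3.11]{kko}. The construction of lax stability conditions in \cite[Section 4]{kko} is independent of the injectivity theorem and is not discussed here.

Together with Theorem \ref{thm:exist}, which \cite{huy} does not use, Theorem \ref{thm:rigid-intro} gives a new proof of Huybrechts' theorem. Huybrechts also bounds phases by morphisms from spherical objects; he maps line bundles to the stable factors of a skyscraper sheaf. Producing a morphism from the sign of the Euler form is a familiar device from Mukai's work \cite{muk}. Our lattice lemma is an application of the classical transvections of Eichler \cite{eic}, and the last step in the proof of Theorem \ref{thm:rigid-intro} adapts Bridgeland's proof of \cite[Lemma 6.4]{bri07}.

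For the $2$-Calabi--Yau categories of connected quivers, the injectivity of the mass map is proved in \cite{bdl}. More recently, Fan--Lee--Li \cite{fll} have used masses of spherical objects in a criterion for the contractibility of $\Stab^*(X)$.

\subsection{Future directions}
The surface $X$ enters our argument only through Serre duality, the Mukai lattice and the two quoted results, so the method may be useful for other K3 categories. It does not settle the question, raised in \cite{kko}, of whether $\bP m$ is a topological embedding.

\begin{NaC}
~
\begin{itemize}
\item Throughout, $X$ is a complex projective K3 surface of Picard rank $\rho \geq 1$, and $D^b(X)$ is its bounded derived category.
\item An object $A \in D^b(X)$ is \emph{spherical} if $\Ext^i(A,A)$ is $\bC$ for $i=0,2$ and vanishes otherwise.
\item Serre duality is used in the form $\Hom(E,F[i]) \simeq \Hom(F,E[2-i])^*$.
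\item Density and closure refer to the Euclidean topology.
\end{itemize}
\end{NaC}

\section{Bridgeland stability conditions}

\subsection{The Mukai lattice}
We write $\Lambda \coloneqq \bZ \oplus \NS(X) \oplus \bZ$ for the Mukai lattice, with the pairing
\[
\langle (r,D,s),(r',D',s') \rangle \coloneqq DD'-rs'-r's.
\]
It is even and non-degenerate, of signature $(2,\rho)$. The Mukai vectors $v(E) \coloneqq \ch(E)\sqrt{\td(X)} \in \Lambda$ satisfy the Riemann--Roch formula
\[
\chi(E,F)=-\langle v(E),v(F) \rangle.
\]
The elements of $\Delta(X) \coloneqq \{\delta \in \Lambda : \delta^2=-2\}$ are the \emph{spherical classes}.

\subsection{Phases and masses}
We recall what we need from \cite{bri07}. A stability condition $\sigma=(Z,\mcP)$ consists of a central charge $Z \colon \Lambda \to \bC$, which we extend linearly to $\Lambda_\bR$, and a slicing $\mcP$ of $D^b(X)$. The non-zero objects $E$ of $\mcP(\phi)$ are the semistable objects of phase $\phi$, and they satisfy $Z(E) \coloneqq Z(v(E)) \in \bR_{>0}\, e^{\ii\pi\phi}$. We assume the support property as usual, although Section \ref{sec:inj} makes no direct use of it.

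For $E \neq 0$, let $\phi^+(E)$ and $\phi^-(E)$ be the phases of its first and last Harder--Narasimhan (HN) factors. We set $\phi^+(0) \coloneqq -\infty$. The morphisms from the first factor to $E$ and from $E$ to the last factor are non-zero, while $\Hom(E,F)=0$ whenever $\phi^-(E)>\phi^+(F)$. It follows that
\begin{equation}\label{eq:minus}
\phi^-(E)=\min\{\phi^+(F) : \Hom(E,F) \neq 0\},
\end{equation}
and that every exact triangle $E' \to E \to E'' \to E'[1]$ satisfies
\begin{equation}\label{eq:max}
\phi^+(E) \leq \max\{\phi^+(E'),\phi^+(E'')\}.
\end{equation}

The \emph{mass} of $E$ is $m_\sigma(E) \coloneqq \sum_j |Z(F_j)|$, where $F_j$ runs over the HN factors of $E$. Thus $m_\sigma(E) \geq |Z(E)|$, with equality exactly when the phases of the $F_j$ are congruent modulo $2$.

An element $\lambda \in \bC$ acts on $\sigma$ by multiplying $Z$ by $e^{-\ii\pi\lambda}$ and lowering all phases by $\Re\lambda$. This preserves semistability and multiplies all masses by $e^{\pi\Im\lambda}$. Hence the masses of spherical objects define a point $\bP m([\sigma])$ of
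\[
\bP^\mcS_{\geq 0} \coloneqq (\bR^\mcS_{\geq 0} \setminus \{0\})/\bR_{>0}
\]
which depends only on the orbit $[\sigma]$.

\subsection{The distinguished component}
Let $\Stab^*(X)$ be the connected component of the space of stability conditions constructed in \cite{bri08}. For $\sigma=(Z,\mcP)$, define $\Omega_\sigma \in \Lambda \otimes \bC$ by $Z=\langle \Omega_\sigma,- \rangle$. The set of $\Omega \in \Lambda \otimes \bC$ such that $\Re\Omega$ and $\Im\Omega$ form a basis of a positive definite plane has two connected components, which are exchanged by complex conjugation. Let $\mcP^+(X)$ be the one containing $\exp(\ii\omega)$ for $\omega$ ample.

\begin{thm}[{\cite[Theorem 1.1]{bri08}}]\label{thm:period}
For every $\sigma \in \Stab^*(X)$, we have $\Omega_\sigma \in \mcP^+(X)$. In particular, the central charge maps $\Lambda_\bR$ onto $\bC$.
\end{thm}

\begin{thm}[{\cite[Corollary 6.9]{bm}}]\label{thm:exist}
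For every $\sigma \in \Stab^*(X)$, each $\delta \in \Delta(X)$ is the Mukai vector of a $\sigma$-semistable spherical object.
\end{thm}

To be precise, \cite{bm} provides a stable object of class $\delta$ in each chamber of the locally finite wall-and-chamber decomposition for $\delta$ (see \cite[Section 9]{bri08}). This object is spherical by Serre duality and the Riemann--Roch formula. It stays semistable on the closure of the chamber, and these closures cover $\Stab^*(X)$.

\section{Injectivity of the mass map}\label{sec:inj}

\subsection{Overview}
The goal of this section is the following:

\begin{thm}[Theorem \ref{thm:inj-intro}]\label{thm:inj}
If $\sigma_1,\sigma_2 \in \Stab^*(X)$ satisfy $\bP m([\sigma_1])=\bP m([\sigma_2])$, then they lie in the same $\bC$-orbit.
\end{thm}

We write $\sigma_i=(Z_i,\mcP_i)$, and denote masses and phases with respect to $\sigma_i$ by $m_i$, $\phi_i$ and $\phi_i^\pm$. After the lattice lemma of Section \ref{sec:lattice}, there are three steps:
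\begin{enumerate}
\item We move $\sigma_2$ in its orbit so that $Z_1=Z_2$ (Section \ref{sec:Z}).
\item After an even shift, we find in each spherical class an object which is semistable of the same phase for $\sigma_1$ and $\sigma_2$ (Section \ref{sec:phase}).
\item We use these objects to show that $\phi_1^+=\phi_2^+$ on all of $D^b(X)$, and hence that $\mcP_1=\mcP_2$ (Section \ref{sec:slicing}).
\end{enumerate}

\subsection{Distribution of spherical classes}\label{sec:lattice}
Let $C \coloneqq \{w \in \Lambda_\bR : w^2=0\}$ be the isotropic cone. The vectors $r(1,B,B^2/2)$, with $r \neq 0$ and $B \in \NS(X)_\bR$, form a dense open subset of $C$. In particular, rational vectors are dense in $C$. The Mukai form has rank at least three, so it is irreducible over $\bC$. The same parametrization therefore shows that a polynomial vanishing on a non-empty open subset of $C$ is divisible by the Mukai form. Consequently, a finite union of hyperplanes meets $C$ in a nowhere dense subset.

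\begin{lem}\label{lem:dense}
The closure $K$ of $\bR_{>0} \cdot \Delta(X)$ in $\Lambda_\bR$ contains $C$.
\end{lem}
\begin{proof}
Put $\delta_0 \coloneqq (1,0,1) \in \Delta(X)$. Since $\Delta(X)=-\Delta(X)$, the set $K$ is stable under all real scalars. So it suffices to treat $w \in C \cap \Lambda$ with $c \coloneqq \langle \delta_0,w \rangle \neq 0$. The rational quadratic space $w^\perp/\bQ w$ is non-degenerate of dimension $\rho \geq 1$, so there is $a \in \Lambda$ with $\langle a,w \rangle=0$ and $a^2 \neq 0$. For $n \in \bZ$, put
\[
\delta_n \coloneqq \delta_0+nc\,a-\Bigl(n\langle \delta_0,a \rangle+n^2c\,\frac{a^2}{2}\Bigr)w \in \Lambda.
\]
Expanding the square gives $\delta_n^2=-2$. As $n \to \infty$, the vector $\delta_n/n^2$ tends to a non-zero multiple of $w$. Hence $w \in K$.
\end{proof}

\begin{cor}\label{cor:roots}
~
\begin{enumerate}
\item No non-zero homogeneous polynomial on $\Lambda_\bR$ vanishes on all of $\Delta(X)$.
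\item Let $u,v \in \Lambda_\bR$ satisfy $u^2>0$, $v \neq 0$ and $\langle u,v \rangle=0$. Then there is $\delta \in \Delta(X)$ with $\langle u,\delta \rangle<0$ and $\langle v,\delta \rangle<0$.
\end{enumerate}
\end{cor}
\begin{proof}
(1) Let $f$ be a counterexample of minimal degree. It vanishes on $C$ by Lemma \ref{lem:dense}, so $f(x)=\langle x,x \rangle\, g(x)$. Then $g$ is a counterexample of smaller degree.

(2) Choose $w \in C$ outside $u^\perp \cup v^\perp$. The reflection in $u^\perp$ preserves $C$, negates $u$ and fixes $v$. Replacing $w$ by $-w$ if necessary, and then by its reflection if necessary, we get $\langle v,w \rangle<0$ and $\langle u,w \rangle<0$. These conditions define an open cone, which meets $\Delta(X)$ by Lemma \ref{lem:dense}.
\end{proof}

\subsection{Matching central charges}\label{sec:Z}

\begin{prop}\label{prop:Z}
Let $\sigma_1,\sigma_2 \in \Stab^*(X)$ satisfy $\bP m([\sigma_1])=\bP m([\sigma_2])$. After moving $\sigma_2$ in its $\bC$-orbit, we have $Z_1=Z_2$, and $m_1=m_2$ on $\mcS$.
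\end{prop}
\begin{proof}
Acting by an imaginary number, we arrange that $m_1=m_2$ on $\mcS$. Given $\delta \in \Delta(X)$, Theorem \ref{thm:exist} provides a $\sigma_1$-semistable spherical object $A$ of class $\delta$, and
\[
|Z_2(\delta)| \leq m_2(A)=m_1(A)=|Z_1(\delta)|.
\]
By symmetry, equality holds. Hence the quadratic form $|Z_1|^2-|Z_2|^2$ is zero, by Corollary \ref{cor:roots} (1). The surjections $Z_1,Z_2 \colon \Lambda_\bR \to \bC$ thus have the same kernel, and differ by an $\bR$-linear isometry of $\bC$. Acting on $\sigma_2$ by a real number, which preserves masses, we get $Z_2=Z_1$ or $Z_2=\overline{Z_1}$. Theorem \ref{thm:period} excludes the second case.
\end{proof}

\subsection{Matching phases}\label{sec:phase}

\begin{prop}\label{prop:phase}
Let $\sigma_1,\sigma_2 \in \Stab^*(X)$ have the same central charge $Z$, and suppose that $m_1=m_2$ on $\mcS$. Then every $\sigma_1$-semistable spherical object $A$ is $\sigma_2$-semistable, and
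\[
k(A) \coloneqq \phi_2(A)-\phi_1(A)
\]
is an even integer independent of $A$.
\end{prop}
\begin{proof}
Consider the exact triangle $F \to A \to G \to F[1]$, where $F$ is the first HN factor of $A$ for $\sigma_2$. Since $m_2(A)=m_1(A)=|Z(A)|$, the phases of the HN factors are congruent modulo $2$. Thus $\phi_2^+(G) \leq \phi_2(F)-2$, and
\[
\Hom(G,F[1]) \simeq \Hom(F,G[1])^*=0.
\]
So the triangle splits. As $A$ is indecomposable, $A \simeq F$ is $\sigma_2$-semistable. We have $k(A) \in 2\bZ$ because the central charges agree.

Now consider the quadratic form
\[
q_A(x) \coloneqq \langle v(A),x \rangle \cdot \Im\bigl(Z(x)/Z(A)\bigr),
\]
which is a product of two non-zero linear forms. Let $B$ be a $\sigma_1$-semistable spherical object with $q_A(v(B)) \neq 0$. Then $\chi(A,B) \neq 0$, so $\Hom(A,B[l]) \simeq \Hom(B[l],A[2])^*$ is non-zero for some $l \in \bZ$. This gives
\[
0<\phi_i(B)+l-\phi_i(A)<2 \qquad (i=1,2),
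\]
where the inequalities are strict because $Z(B)/Z(A) \notin \bR$. Subtracting, we get $|k(B)-k(A)|<2$, and so $k(B)=k(A)$.

Finally, let $A$ and $A'$ be any two $\sigma_1$-semistable spherical objects. Corollary \ref{cor:roots} (1) and Theorem \ref{thm:exist} provide a third one, $B$, such that $q_Aq_{A'}$ does not vanish at $v(B)$. Hence $k(A)=k(B)=k(A')$.
\end{proof}

\subsection{Matching slicings}\label{sec:slicing}
In this subsection, $\sigma_1,\sigma_2 \in \Stab^*(X)$ have the same central charge $Z=\langle \Omega,- \rangle$ and satisfy the following condition:
\begin{itemize}
\item[$(*)$] Every $\delta \in \Delta(X)$ is the Mukai vector of an object of $\mcP_1(\theta) \cap \mcP_2(\theta)$ for some $\theta \in \bR$.
\end{itemize}
The next estimate is the main point of the proof.

\begin{lem}\label{lem:key}
For every non-zero $E \in D^b(X)$, we have $|\phi_1^+(E)-\phi_2^+(E)|<1$.
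\end{lem}
\begin{proof}
Put $\psi \coloneqq \phi_2^+(E)$. By symmetry, it suffices to prove that $\phi_1^+(E)>\psi-1$. The first HN factor $F$ of $E$ for $\sigma_2$ sits in an exact triangle
\begin{equation}\label{eq:top}
G[-1] \to F \to E \to G, \qquad 0 \neq F \in \mcP_2(\psi), \quad \phi_2^+(G)<\psi.
\end{equation}
Put $u \coloneqq \Im(e^{-\ii\pi\psi}\Omega)$, so that $\langle u,x \rangle=\Im(e^{-\ii\pi\psi}Z(x))$ for $x \in \Lambda_\bR$. We have $u^2>0$ by Theorem \ref{thm:period}. Since $Z(F) \in \bR_{>0}\,e^{\ii\pi\psi}$, we also have $v(F) \neq 0$ and $\langle u,v(F) \rangle=0$. Corollary \ref{cor:roots} (2) gives $\delta \in \Delta(X)$ with
\[
\langle u,\delta \rangle<0, \qquad \langle v(F),\delta \rangle<0.
\]
By $(*)$, there is an object $A \in \mcP_1(\theta) \cap \mcP_2(\theta)$ of class $\delta$. The first inequality says that $\sin \pi(\theta-\psi)<0$. Replacing $A$ by an even shift, we may therefore assume that
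\[
\psi-1<\theta<\psi.
\]
The second inequality says that $\chi(A,F)>0$.

We now compare phases for $\sigma_2$. For $j \leq -1$, we have $\Hom(A,F[j])=0$ because $\theta>\psi-1$. For $j \geq 2$, we have $\Hom(A,F[j]) \simeq \Hom(F,A[2-j])^*=0$ because $\psi>\theta$. Hence
\[
\dim\Hom(A,F)-\dim\Ext^1(A,F)=\chi(A,F)>0,
\]
and $\Hom(A,F) \neq 0$. Moreover, $\Hom(A,G[-1])=0$ because $\phi_2^+(G[-1])<\psi-1<\theta$. By \eqref{eq:top}, $\Hom(A,F)$ injects into $\Hom(A,E)$, so the latter is non-zero. Since $A$ also lies in $\mcP_1(\theta)$, we conclude that $\phi_1^+(E) \geq \theta>\psi-1$.
\end{proof}

\begin{thm}[Theorem \ref{thm:rigid-intro}]\label{thm:rigid}
If $\sigma_1,\sigma_2 \in \Stab^*(X)$ have the same central charge and satisfy $(*)$, then $\sigma_1=\sigma_2$.
\end{thm}
\begin{proof}
By \eqref{eq:minus}, the function $\phi^+$ determines $\phi^-$, and hence the slicing. So it is enough to show that $\phi_1^+=\phi_2^+$. If this fails, we may assume by symmetry that $\phi_1^+(E)<\psi \coloneqq \phi_2^+(E)$ for some $E \neq 0$.

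Consider the triangle \eqref{eq:top} for this $E$. If $G \neq 0$, Lemma \ref{lem:key} gives $\phi_1^+(G[-1])<\phi_2^+(G)<\psi$. Whether or not $G$ is zero, \eqref{eq:max} then yields
\[
\phi_1^+(F)<\psi.
\]
Let $F'$ be the last HN factor of $F$ for $\sigma_1$. From $\Hom(F,F') \neq 0$ and Lemma \ref{lem:key}, we get
\[
\psi \leq \phi_2^+(F')<\phi_1^+(F')+1=\phi_1^-(F)+1.
\]
Thus all HN factors of $F$ for $\sigma_1$ have phases in $(\psi-1,\psi)$. Summing their central charges gives $\Im(e^{-\ii\pi\psi}Z(F))<0$, which contradicts $F \in \mcP_2(\psi)$.
\end{proof}

It remains to put the three steps together.

\begin{proof}[Proof of Theorem \ref{thm:inj}]
By Proposition \ref{prop:Z}, we may assume that $Z_1=Z_2$ and that $m_1=m_2$ on $\mcS$. Let $k \in 2\bZ$ be the constant of Proposition \ref{prop:phase}. Acting on $\sigma_2$ by $k$ preserves its central charge and lowers its phases by $k$. After this, every $\sigma_1$-semistable spherical object is $\sigma_2$-semistable of the same phase, so $(*)$ holds by Theorem \ref{thm:exist}. Theorem \ref{thm:rigid} now gives $\sigma_1=\sigma_2$.
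\end{proof}

\begin{thebibliography}{KKO25}

\bibitem[BDL20]{bdl}
A.~Bapat, A.~Deopurkar, and A.~M.~Licata,
\emph{A Thurston compactification of the space of stability conditions},
arXiv:2011.07908.

\bibitem[BM14]{bm}
A.~Bayer and E.~Macr\`i,
\emph{Projectivity and birational geometry of Bridgeland moduli spaces},
J. Amer. Math. Soc. \textbf{27} (2014), 707--752.

\bibitem[Bri07]{bri07}
T.~Bridgeland,
\emph{Stability conditions on triangulated categories},
Ann. of Math. (2) \textbf{166} (2007), 317--345.

\bibitem[Bri08]{bri08}
T.~Bridgeland,
\emph{Stability conditions on K3 surfaces},
Duke Math. J. \textbf{141} (2008), 241--291.

\bibitem[Eic52]{eic}
M.~Eichler,
\emph{Quadratische Formen und orthogonale Gruppen},
Springer, 1952.

\bibitem[FLL26]{fll}
Y.-W.~Fan, T.-J.~Lee, and C.~Li,
\emph{Contractibility of stability spaces of K3 categories I: A convexity criterion},
arXiv:2612.42107.

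\bibitem[Huy12]{huy}
D.~Huybrechts,
\emph{Stability conditions via spherical objects},
Math. Z. \textbf{271} (2012), 1253--1270. Numbering as in arXiv:1009.4372.

\bibitem[KKO25]{kko}
K.~Kikuta, N.~Koseki, and G.~Ouchi,
\emph{Stability conditions on K3 surfaces via mass of spherical objects},
arXiv:2504.12253.

\bibitem[Muk87]{muk}
S.~Mukai,
\emph{On the moduli space of bundles on K3 surfaces, I},
Vector bundles on algebraic varieties (Bombay, 1984), Oxford Univ. Press, 1987, 341--413.

\end{thebibliography}

\end{document}
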